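\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bdy}{\partial}
\newcommand{\cont}{\operatorname{cont}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hyperbolic knots without essential state surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni and Purcell showed how to read geometric information about a link from the essential state surface of a homogeneously adequate diagram. They asked whether every hyperbolic link has such a diagram. We show that the answer is no, which also solves a problem of Ozawa. In fact, there are infinitely many hyperbolic knots for which no state of any diagram gives an essential surface. We prove that all essential spanning surfaces of these knots are orientable, and that their genus is too small for them to come from a diagram.
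\end{abstract}

\maketitle

\section{Introduction}

A link diagram comes with one spanning surface for each of its Kauffman states. When one of these \emph{state surfaces} is essential, it connects the diagram to the topology and geometry of the link complement. Ozawa proved that this happens whenever the state is adequate and homogeneous \cite{ozawa}. Futer, Kalfagianni and Purcell used these surfaces to estimate hyperbolic volume \cite{guts} and determined their geometric type \cite{qsf}. For semi-adequate links, they related both to the colored Jones polynomial. The reach of this theory depends on which links have a homogeneously adequate diagram. Ozawa posed the problem of finding a knot that has none \cite[Section 5]{ozawa}. The question of whether every hyperbolic link has one is raised in \cite[Remark 1.5]{qsf}, and again in \cite{bmpw}.

In this paper, we answer that question in the negative. Moreover, the failure cannot be repaired by weakening the hypothesis on the state. We construct hyperbolic knots all of whose state surfaces, in all diagrams, are inessential. In particular, no diagram of these knots has even one essential checkerboard surface.

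Obstructions are known for several smaller classes of diagrams. The extreme coefficients of the Jones polynomial can show that a knot is not semi-adequate, but knots that fail this test may still be homogeneously adequate \cite[Remark 1.5]{qsf}. Cromwell found obstructions to the homogeneity of the Seifert state \cite{cromwell}, and Morton bounded from below the genus of any surface produced by Seifert's algorithm \cite{morton}. These two results say nothing about the remaining states, whose surfaces are non-orientable. In the other direction, Dunfield found by computer a hyperbolic knot with no essential non-orientable spanning surface \cite{dunfield}. His knot is a closed positive braid, so its Seifert state is adequate and homogeneous.

Our examples must exclude both kinds of surface at once. They are twisted torus knots, with large positive twisting on all strands and large negative twisting on some of them. Enough negative twisting makes Morton's bound effective, while our argument against non-orientable surfaces needs an upper limit on it. There is a narrow range of ratios in which both conditions hold.

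\subsection{Definitions and main results}

We write $E(K)$ for the exterior of a knot $K\subset S^3$. Spanning surfaces are connected, and need not be orientable.

\begin{define}
A spanning surface $S\subset E(K)$ is \emph{essential} if the frontier $\widetilde S$ of its regular neighborhood is incompressible and boundary--incompressible. This is the notion used in \cite{guts,qsf}. It implies that $\pi_1(S)$ injects into $\pi_1(E(K))$.
\end{define}

A \emph{state} $\sigma$ of a diagram selects the $A$-- or $B$--smoothing at each crossing. The smoothed diagram is a union of \emph{state circles}. Spanning these by disjoint disks, and restoring each crossing as a half-twisted band, produces the \emph{state surface} $S_\sigma$. Our results hold however the disks are layered.

\begin{define}
A state is \emph{adequate} if no crossing joins a state circle to itself. It is \emph{homogeneous} if crossings in the same complementary region of the state circles receive the same label. A link is \emph{homogeneously adequate} if some state of some diagram has both properties.
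\end{define}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are infinitely many hyperbolic knots $K$ such that no state surface of any diagram of $K$ is essential. In particular, these knots are not homogeneously adequate.
\end{theorem}

To describe the knots, fix an odd integer $q\geq 15$ and put $p=2q+1$. Let $\tau_1,\dots,\tau_{p-1}$ be the standard generators of the $p$--string braid group. Let $\omega=\tau_1\cdots\tau_{p-1}$, and let $\Theta=(\tau_1\cdots\tau_{q-1})^q$ be the full twist on the first $q$ strings. Define
\[
K(a,m)=\text{the closure of } \ \omega^{ap+q}\,\Theta^{-m}.
\]
This is the twisted torus knot $T(p,\,ap+q;\,q,\,-m)$.

\begin{theorem}\label{thm:family}
Let $\rho$ be an irrational number with $33/10<\rho<10/3$, for instance $\sqrt{11}$. Let $(a,m)$ run through a sequence of pairs of positive odd integers with $a\to\infty$ and $m/a\to\rho$. There is a constant $C$ such that the following hold for all but finitely many terms.
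\begin{enumerate}
\item The knot $K(a,m)$ is hyperbolic.
\item Every orientable state surface $S_\sigma$ of every diagram of $K(a,m)$ satisfies
\[ -\chi(S_\sigma)\ \geq\ (q^2-q)\,m-(2q^2-4q-4)\,a-C. \]
\item Every essential spanning surface $S$ of $K(a,m)$ is orientable, and
\[ -\chi(S)\ \leq\ (p^2+p)\,a-(q^2-q)\,m+pq. \]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is a consequence of Theorem \ref{thm:family}. The bound in (2) exceeds the bound in (3) by
\[
2a\big((q^2-q)\rho-(3q^2+q-1)+o(1)\big),
\]
which tends to $+\infty$ because $\rho>33/10$ and $q\geq 15$. So no state surface is essential, and by Ozawa's theorem no state is adequate and homogeneous. The bound in (2) also tends to infinity, so the sequence contains infinitely many different knots.

\begin{remark}
The proof of (3) is a limiting argument, and we do not compute how large $a$ must be. If hyperbolicity is not required, there is a small explicit solution to Ozawa's problem; see Theorem \ref{thm:cable}.
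\end{remark}

\subsection{Organization}

Section \ref{sec:cable} treats a satellite example, where the strategy can be carried out in a few lines. Section \ref{sec:homfly} proves part (2) of Theorem \ref{thm:family}.

Most of the work is in part (3). In Section \ref{sec:levels}, we sweep out the knot exterior by punctured tori and describe the level sets of an essential spanning surface. This method comes from Floyd and Hatcher \cite{fh}, Culler, Jaco and Rubinstein \cite{cjr}, and Hatcher and Thurston \cite{ht}. Baker applied it to closed surfaces in the complement of a knot lying on a fiber \cite{baker}. In Section \ref{sec:hyp}, we use the parity of $a$ and $m$ and the choice of $\rho$ to show that the surface has no saddles, and deduce that it is orientable.

\section{A satellite knot}\label{sec:cable}

\begin{theorem}\label{thm:cable}
Let $J$ be the $(3,5)$ torus knot, and let $K$ be its cable that winds three times longitudinally and once meridionally. Then $K$ is not homogeneously adequate.
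\end{theorem}

\begin{proof}
Let $S$ be an essential spanning surface. Its boundary slope $b$ is an even integer, because $\bdy S$ vanishes in $H_1(E(K);\ZZ/2)$. The exterior $E(K)$ is the union of $E(J)$ and a cable space, and we may isotope $\widetilde S$ to be vertical or horizontal in each of these Seifert fibered pieces. The vertical slope on $\bdy E(K)$ is $3$, so $\widetilde S$ is horizontal in the cable space. It therefore meets $\bdy E(J)$ in curves of slope $b/9$. The boundary slopes of $J$ are $0$ and $15$. Since $b$ is even, $b=0$. Then $\widetilde S$ meets both pieces in fibers of their fibrations over $S^1$, and $S$ is the fiber surface of $K$, of genus $12$.

Suppose that $S=S_\sigma$ for an adequate, homogeneous state. Consider the graph with a vertex for each state circle and an edge for each pair of circles joined by a crossing. Since $S$ is a fiber, this graph is a tree \cite{futer}. If its edges correspond to $n_1,n_2,\dots$ crossings, then $\sum(n_i-1)=24$. Crossings with $n_i=1$ are nugatory, and removing them leaves at most $48$ crossings.

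On the other hand, Freedman and He proved that a satellite of $J$ with winding number $w$ has at least $w^2(2g(J)-1)$ crossings \cite{freedman-he}. Here this number is $63$, a contradiction.
\end{proof}

\section{Orientable state surfaces}\label{sec:homfly}

An orientation of a state surface orients the knot and all the state circles compatibly. Hence an orientable state surface comes from the Seifert state. Let $P_K(v,z)$ be the HOMFLY polynomial. Morton's inequality \cite{morton} states that, for the Seifert state of any diagram of $K$,
\begin{equation}\label{eq:morton}
1-\chi(S_\sigma)\ \geq\ \deg_z P_K .
\end{equation}

\begin{prop}\label{prop:homfly}
Along the sequence of Theorem \ref{thm:family},
\[ \deg_z P_{K(a,m)}\ \geq\ (q^2-q)\,m-(2q^2-4q-4)\,a-O(1). \]
\end{prop}

\begin{proof}
Put $z=\xi-\xi^{-1}$, so that $\deg_z=\deg_\xi$. We use the following facts about the Hecke algebra, in which $\tau_i-\tau_i^{-1}=z$; see \cite{jones}. Its irreducible modules $V_\lambda$ are indexed by partitions $\lambda$ of $p$, and specialize at $\xi=1$ to those of the symmetric group. The full twist $\omega^p$ acts on $V_\lambda$ by $\xi^{2\cont\lambda}$, where $\cont\lambda$ is the sum over all boxes of the column number minus the row number. Finally, up to a power of $v$, the HOMFLY polynomial of the closure of a braid $\beta$ is $\sum_\lambda W_\lambda\operatorname{tr}_\lambda(\beta)$, for fixed nonzero rational functions $W_\lambda(v,\xi)$.

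For a partition $\nu$ of $q$, let $e_\nu$ be the corresponding central idempotent of the Hecke algebra on the first $q$ strings. Up to a power of $v$,
\[
P_{K(a,m)}=\sum_{\lambda,\nu}W_\lambda\,\operatorname{tr}_\lambda(\omega^qe_\nu)\ \xi^{\,2a\cont\lambda-2m\cont\nu}.
\]
Group the terms according to the pair $(\cont\lambda,\cont\nu)$. The coefficients do not depend on $a$ or $m$. Since $\rho$ is irrational, the exponents of any two groups drift apart. So, up to a bounded error, the degree is the largest exponent of a group whose coefficient is nonzero. It suffices to show that the coefficient is nonzero for the group of
\[
\lambda_0=(3,2^{q-1}),\qquad \nu_0=(1^q),
\]
whose contents are $-q^2+2q+2$ and $-(q^2-q)/2$.

The partition $\nu_0$ is the only one with its content. Its idempotent $e$ is the antisymmetrizer on the first $q$ strings, and $e'=\omega^qe\,\omega^{-q}$ is the antisymmetrizer on the next $q$ strings. We have
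\[
\operatorname{tr}_\lambda(\omega^qe)=\operatorname{tr}_\lambda(e\,\omega^qe)=\operatorname{tr}_\lambda(ee'\omega^q).
\]
By Pieri's rule, $ee'$ acts as zero unless $\lambda$ is obtained by adding one box to a diagram with at most two columns. Among such partitions, $\lambda_0$ is the unique one of largest content, and $ee'$ has rank one on $V_{\lambda_0}$. Thus only $\lambda_0$ contributes to our group.

Now set $\xi=1$. Realize $V_{\lambda_0}$ as the span of the permutations of
\[ f=\Delta(y_1,\dots,y_q)\,\Delta(y_{q+1},\dots,y_{2q}), \]
where $\Delta$ is the Vandermonde determinant, and declare monomials to be orthonormal. Then $ee'$ is the orthogonal projection onto $f$, and the trace is $\langle\omega^qf,f\rangle/\langle f,f\rangle$. Here
\[ \omega^qf=\pm\Delta(y_1,\dots,y_{q-1},y_p)\,\Delta(y_{q+1},\dots,y_{2q}). \]
The first factors of $f$ and $\omega^q f$ share $(q-1)!$ of their $q!$ monomials, with the same signs. So the trace is $\pm 1/q\neq0$.
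\end{proof}

\section{Details of the level sets}\label{sec:levels}

Throughout this section, $a,m\geq5$ are odd and $K=K(a,m)$.

\subsection{A model for the exterior}

Let $T$ be the torus $\RR^2/\ZZ^2$ with a small open disk about the origin removed. Essential arcs and non-peripheral essential closed curves in $T$ are classified by \emph{slopes}. These are primitive vectors $u=(u_1,u_2)$ up to sign, which we also regard as points $u_1/u_2\in\RR P^1$. Put $i(u,v)=|\det(u,v)|$, and call $u,v$ \emph{adjacent} if $i(u,v)=1$.

A \emph{system} is a disjoint union of such arcs and curves. Its slopes are pairwise adjacent. So it has at most three slopes, and only one if it contains a closed curve. For a system $x$, let $i(x,\gamma)$ be the sum of $i(u,\gamma)$ over its components. This is the geometric intersection number of $x$ with the closed curve of slope $\gamma$.

Three slopes play a special role:
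\[ c_1=(1,0),\qquad \kappa=(p,q),\qquad c_2=(0,1). \]
For each of them, choose an annulus $R_\alpha\subset T$ with that slope $\alpha$, and let $P_\alpha$ be the complementary pair of pants. Choose disjoint intervals $I_\alpha\subset S^1$, in the cyclic order $c_1,\kappa,c_2$. Let $X$ be $T\times S^1$ minus the interiors of the three solid tori $R_\alpha\times I_\alpha$.

The manifold $X$ is irreducible. It is the union of three \emph{slabs} $P_\alpha\times I_\alpha$ and three \emph{layers}, each a copy of $T\times I$. We denote the layers by $[c_1,\kappa]$, $[\kappa,c_2]$, $[c_2,c_1]$, listing the bottom end first. On the torus $\bdy_\alpha=\bdy(R_\alpha\times I_\alpha)$, let $\mu_\alpha$ be the meridian of the removed solid torus and $\ell_\alpha$ a level curve. We orient these bases consistently with $\bdy X$, and abbreviate the subscripts $c_1,c_2$ to $1,2$.

\begin{lemma}\label{lem:model}
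For one choice of sign, $E(K)$ is obtained from $X$ by attaching solid tori $V_0,V_1,V_2$ with meridians
\[ \{\mathrm{pt}\}\times S^1\subset\bdy T\times S^1,\qquad \ell_1\pm a\mu_1,\qquad \ell_2\mp m\mu_2 . \]
The meridian of $K$ is $\mu_\kappa$. The cores of $V_0,V_1,V_2$ have linking numbers $0,p,q$ with $K$.
\end{lemma}

\begin{proof}
First fill along $\{\mathrm{pt}\}\times S^1$, $\ell_1$, $\ell_2$ and $\mu_\kappa$. The pants $P_1,P_2$ extend to disks bounded by the core of $V_0$, and these disks form a sphere. Each side of the sphere is $T\times I$ with $2$--handles attached along $c_1$ and $c_2$ at opposite ends, hence is a ball. So we obtain $S^3$. The level containing $\kappa$ is a punctured Heegaard torus with meridians $c_1,c_2$, and $\kappa$ is the $(p,q)$ torus knot. Orient $S^3$ so that this knot is positive.

Let $e_1,e_2\subset T$ be disjoint arcs of slopes $c_2,c_1$, missing $R_2,R_1$ respectively. The surface $(e_j\times S^1)\cap X$ is capped off in $V_0$ to a disk with boundary $\mu_j$. Thus the core of $V_j$ is a small unknotted circle around $e_j$, with longitude $\mu_j$ and meridian $\ell_j$. The first circle surrounds $p$ strands and is an axis for the closed braid $\omega^q$. The second surrounds $q$ adjacent strands. Since $q<p$, sliding $e_2$ along $\kappa$ in the Heegaard torus moves it into a meridional cross-section of the braid. The stated fillings therefore insert $a$ full twists on all strands and $-m$ full twists on $q$ of them.
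\end{proof}

\subsection{Positioning the surface}

Let $S$ be an essential spanning surface for $K$. We will twice use the following observation.
\begin{enumerate}
\item[$(\star)$] No once-punctured Klein bottle in the interior of $S$ lies in a solid torus in $E(K)$.
\end{enumerate}
Indeed, the complement of such a subsurface contains $\bdy S$, so it is not a disk. The free group of the subsurface therefore injects into $\pi_1(S)$ and into $\pi_1(E(K))$, and this map cannot factor through $\ZZ$.

Consider positions of $S$ in which $S\cap V_0$ consists of meridian disks, and each of $S\cap V_1$, $S\cap V_2$ is either a union of meridian disks or one M\"obius band whose boundary winds twice around the solid torus. Choose such a position with the fewest disks, and put $F=S\cap X$.

A \emph{bigon} is a disk in $X$ that meets $F$ in one arc of its boundary, the rest of its boundary being a spanning arc of an annulus of $\bdy X\smallsetminus\bdy F$. For surfaces that may be one-sided, \emph{incompressible} will mean that there is no embedded compressing disk.

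\begin{lemma}\label{lem:bigon}
The surface $F$ is incompressible and has no bigon.
\end{lemma}

\begin{proof}
The boundary of a compressing disk for $F$ bounds a disk in $S$, which contains a meridian disk of some $V_j$. Swapping the two disks is an isotopy of $S$, and contradicts minimality.

A bigon on $\bdy_\kappa$ would boundary--compress $\widetilde S$. Given a bigon on $\bdy V_j$, push $S$ across it. If $S\cap V_j$ has at least two disks, two of them can then be removed. If it is a single disk, then $j\neq0$ by parity, and the disk becomes a M\"obius band. Both cases contradict minimality. A M\"obius band becomes a punctured Klein bottle, contradicting $(\star)$.
\end{proof}

The surface $F$ meets $\bdy T\times S^1$ in an even number $2n\geq0$ of vertical circles. On $\bdy_\alpha$ its boundary is a family of parallel curves, of total class $k_\alpha\ell_\alpha\pm Q_\alpha\mu_\alpha$ with $k_\alpha,Q_\alpha\geq 0$. A spanning surface meets a curve, modulo $2$, in its linking number with $K$. So Lemma \ref{lem:model} gives
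\begin{equation}\label{eq:slopes}
\begin{gathered}
k_\kappa=1,\qquad k_1,k_2,Q_1,Q_2\ \text{are odd},\\
|Q_1-k_1a|\leq2,\qquad |Q_2-k_2m|\leq2 .
\end{gathered}
\end{equation}
The error of $2$ occurs for a M\"obius band. In particular, $0<k_j<Q_j$ for $j=1,2$.

The class of a level set of $F$ in $H_1(T,\bdy T;\ZZ/2)=(\ZZ/2)^2$ is constant in each layer. It changes by $\alpha$ across the slab of $\alpha$, and its intersection number with $\alpha$ there is $Q_\alpha$ modulo $2$. By \eqref{eq:slopes}, the classes are
\begin{equation}\label{eq:parity}
(0,1)\ \text{in }[c_1,\kappa],\qquad (1,0)\ \text{in }[\kappa,c_2],\qquad (1,1)\ \text{in }[c_2,c_1].
\end{equation}
It follows that $Q_\kappa$ is odd as well.

Isotope $\bdy F$ to meet each of the four annular faces of $\bdy_\alpha$ in $Q_\alpha$ spanning arcs. Make $F$ vertical in the slabs, with as few closed curves as possible in the three pants $P_\alpha$. These closed curves are then parallel to $\bdy T$.

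By Lemma \ref{lem:bigon}, every arc of $F$ in $P_\alpha$ is essential. No arc returns to the same side of $R_\alpha$, since all arcs from the other side would then end on this one, whereas both sides carry $Q_\alpha$ endpoints. Hence the level sets $x_\alpha^-$ and $x_\alpha^+$ just below and above the slab are systems, apart from possible peripheral circles, and
\[ i(x_\alpha^\pm,\alpha)=Q_\alpha . \]

These two level sets agree in $P_\alpha$, and differ in $R_\alpha$ by $k_\alpha/Q_\alpha$ of a Dehn twist. They have the same arcs of slope $\alpha$. If the components crossing $\alpha$ are oriented so that $\det(\alpha,\cdot)>0$, their total class in $H_1(T,\bdy T)=\ZZ^2$ changes across the slab by the \emph{shift}
\begin{equation}\label{eq:shift}
\varepsilon_\alpha k_\alpha\,\alpha,\qquad\text{where }\varepsilon_\alpha=\pm1\ \text{ and }\ \varepsilon_1=-\varepsilon_2 .
\end{equation}
The sign $\varepsilon_\alpha$ records the direction of the twist, and the last equation comes from the opposite signs in Lemma \ref{lem:model}. Each of $x_\alpha^\pm$ is obtained from the other by adding $k_\alpha$ copies of $\alpha$ and smoothing the crossings. So for every slope $\gamma$,
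\begin{equation}\label{eq:close}
|\,i(x_\alpha^+,\gamma)-i(x_\alpha^-,\gamma)\,|\ \leq\ k_\alpha\, i(\alpha,\gamma).
\end{equation}

\begin{lemma}\label{lem:lower}
After any isotopy of $F$ within a layer $[\alpha,\beta]$, fixing its boundary, no level set $x$ contains an inessential arc. Moreover, $i(x,\alpha)\geq Q_\alpha$ and $i(x,\beta)\geq Q_\beta$.
\end{lemma}

\begin{proof}
An outermost inessential arc gives a bigon, once circles inside it are removed using incompressibility. Next, take a vertical annulus from the core of $R_\alpha$ at the bottom of the layer to a curve that meets $x$ minimally. An arc of $F$ in this annulus with both ends at the bottom would again give a bigon. So all $Q_\alpha$ arcs that start at the bottom reach $x$. The argument for $\beta$ is the same.
\end{proof}

\begin{lemma}\label{lem:morse}
We may isotope $F$ within the layers so that its only critical points there are saddles, at distinct heights. Every regular level set is then a system with $n$ arcs.
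\end{lemma}

\begin{proof}
A connected incompressible surface in $T\times I$ with boundary in $T\times\{0\}$ is two-sided, because a subsurface of $T\times\{0\}$ completes it to a closed surface in $T\times I\subset\RR^3$. It is therefore parallel to a subsurface of $T\times\{0\}$, by \cite[Corollary 3.2]{waldhausen}.

\emph{Step 1: every component of $F$ in a layer meets both ends.} Suppose that a component in $[\alpha,\beta]$ misses the top. By the proof of Lemma \ref{lem:lower}, every component that meets $\alpha$ at the bottom reaches the top. So our component has peripheral boundary, and is not parallel to a subsurface containing $\alpha$. It is thus an annulus. Pushing an innermost such annulus through the slab reduces the number of closed curves in $P_\alpha$, a contradiction. The other end is symmetric.

\emph{Step 2: removing maxima and minima.} We induct on $-\chi$, for incompressible surfaces in $T\times I$ whose components meet both ends. Here $\chi\leq n$, since each disk has vertical sides. If there is no boundary compression toward either end, then cutting along two vertical disks shows that the surface is vertical, by the usual outermost arc argument.

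Otherwise, boundary--compress, say toward the bottom. This splits off one saddle. If all remaining components meet both ends, we apply the induction. If not, exactly one component $G$ misses the top, and $G$ is not a disk. It is parallel to a level subsurface $Z$, with nothing in between, and the band of the saddle is attached to $Z$ from the outside. Flatten $G$ onto $Z$ and tilt it so that it descends from the band to the rest of $\bdy Z$ without interior extrema. Then apply the induction to the other components.

Now no level contains a trivial circle, because it would bound a disk of $F$ containing an extremum.

\emph{Step 3: there are no peripheral circles.} Such circles can occur only if $n=0$. By \eqref{eq:parity}, a level set then consists of an odd number of parallel non-peripheral curves, together with some peripheral ones. One complementary region $\Pi$ is a pair of pants, and the band of any saddle is an essential arc of $\Pi$. Call the saddle \emph{one-sided} if its band joins the two sides of a single curve.

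Any other saddle can be flattened to a level copy of $\Pi$ in $F$, which we call a \emph{sheet}. From each boundary curve of a sheet, $F$ continues up or down, and both directions occur. The sheet is a \emph{birth} if its peripheral curve continues up, and a \emph{death} otherwise. Two consecutive sheets cannot be joined by a vertical annulus along corresponding boundary curves. For if they were, an essential arc of $\Pi$ with both ends on that curve would sweep out a compressing disk between them.

Suppose that both non-peripheral curves of some sheet continue up. The next saddle cannot be one-sided, and by the last remark it is a sheet of the same kind. So is every later saddle in the layer, which contradicts Lemma \ref{lem:lower} for the top end $\beta$. Hence the band of every death joins a peripheral curve to a non-peripheral one.

Consider the first death in a layer. Its band can be made disjoint from that of a one-sided saddle immediately below it, so we may move it down past such saddles. It cannot then come directly after a birth, by the remark on consecutive sheets. So it is the first saddle of the layer. Its band can be chosen in $P_\alpha$, and pushing it down through the slab removes a closed curve from $P_\alpha$. This is a contradiction.

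Thus there are no deaths. Going around $S^1$, we see that there are no births either. A peripheral circle would now sweep out a closed component of $S$, which is impossible.
\end{proof}

\subsection{Saddles}

A saddle changes a system by surgery along a band, and the result is again a system. This excludes bands between parallel components, bands returning to the same side of a complementary region, and bands cutting off a corner at $\bdy T$. If there are three slopes, the remaining regions are hexagons and no band is possible. If there are two, the band joins opposite sides of the remaining octagon. If there is one, the system consists of arcs or is a single closed curve, and the band crosses the complementary annulus (punctured in the latter case). So there are two kinds of saddle, each involving adjacent slopes $u,v$.
\begin{itemize}
\item An \emph{exchange} $u\to v$. All components are arcs with slope $u$ or $v$, and two arcs of slope $u$ are replaced by two of slope $v$.
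\item A \emph{crosscap}. Exactly one component has slope $u$, and any others are arcs of slope $v$. The band joins the two sides of the first component, and changes its slope to $u\pm2v$.
\end{itemize}
The same description applies when the saddle is read downward.

\begin{lemma}\label{lem:monotone}
In a layer $[\alpha,\beta]$, the number $i(x,\alpha)$ is non-decreasing with height and $i(x,\beta)$ is non-increasing. If $n\geq2$, two consecutive saddles are never crosscaps on the same arc.
\end{lemma}

\begin{proof}
Two such crosscaps take place in the complement of an unchanged arc of slope $v$. They produce a punctured Klein bottle in the solid torus $(T\smallsetminus v)\times I$, contrary to $(\star)$.

By symmetry it suffices to treat $\alpha$. The first saddle does not decrease $i(\cdot,\alpha)$, by Lemma \ref{lem:lower}. So if monotonicity fails, there are consecutive systems $x',x,x''$ with
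\[ i(x',\alpha)\leq i(x,\alpha)\quad\text{and}\quad i(x'',\alpha)<i(x,\alpha). \]
View both saddles as bands attached to $x$.

Suppose that $x$ has two slopes $u,v$. If $i(u,\alpha)=i(v,\alpha)$, both equal $1$ and no saddle decreases $i(\cdot,\alpha)$. So we may assume $i(u,\alpha)>i(v,\alpha)$. Any band attached to arcs of slope $v$ increases $i(\cdot,\alpha)$, so both bands are attached to arcs of slope $u$. They are not both crosscaps, so they give the same exchange.

Suppose that $x$ consists of $n\geq2$ arcs of one slope $u$. The possible new slopes are $v+ju$ with $j\in\ZZ$. Their determinants with $\alpha$ form an arithmetic progression of step $i(u,\alpha)$. Hence the two new slopes are equal or adjacent.

Finally, suppose that $x$ is connected. The possible new slopes are $2v+ju$ with $j$ odd. The step is now $2\,i(u,\alpha)$, so the two new slopes are equal.

In each case, draw $x$ straight. The two bands can then be drawn as nearby parallel segments, with the thin rectangle between them meeting $\bdy T$ in at most one arc. Since the bands are disjoint, we may reverse the order of the saddles. The new middle level is obtained from $x$ by surgery along both bands, and the thin rectangle gives it a trivial circle or an inessential arc. Both are impossible, since the surface still has no extrema.
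\end{proof}

Call a saddle in $[\alpha,\beta]$ \emph{neutral} for $\delta\in\{\alpha,\beta\}$ if it preserves $i(\cdot,\delta)$.

\begin{lemma}\label{lem:neutral}
If a saddle is not neutral, the slopes on either side of it are vectors of length bounded in terms of $p$. If it is neutral for $\delta$, then every component on either side meets $\delta$ at most once, and the slope that changes does so by $\pm\delta$ or $\pm2\delta$. If moreover $\delta=c_j$, then all components are arcs meeting $\delta$ exactly once, and $Q_j\leq n$.
\end{lemma}

\begin{proof}
Let the saddle replace $u$ by $u'$, so $i(u,u')\leq2$. If it is not neutral, then $i(u,\alpha)<i(u',\alpha)$ and $i(u',\beta)<i(u,\beta)$. The Pl\"ucker relation gives
\[
2\,i(\alpha,\beta)\ \geq\ i(u',\alpha)\,i(u,\beta)-i(u,\alpha)\,i(u',\beta)\ \geq\ i(u',\alpha)+i(u,\beta)-1 .
\]
This bounds $u$ and $u'$, and hence $v$.

For a neutral exchange, $\delta=u\pm v$. For a neutral crosscap with $u'=u+2v$, either $\delta=u+v$ or $\delta=v$. This proves the second claim. If $\delta=v$ or the system is connected, then $i(x,\delta)=1$. This is impossible for $\delta=c_j$, since $i(x,c_j)\geq Q_j>1$.
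\end{proof}

The last lemma of this section expresses the fact that $\bdy F$ is vertical on $\bdy T\times S^1$. It plays the role of Hatcher's relation between the boundary slopes of two surfaces carried by one branched surface \cite{hatcher}.

\begin{lemma}\label{lem:balance}
Suppose $n\geq3$. For each $\alpha\in\{c_1,\kappa,c_2\}$, let $u_\alpha$ be a slope that occurs among the arcs of both $x_\alpha^-$ and $x_\alpha^+$. Suppose that $u_\alpha=u_\beta$ whenever the layer $[\alpha,\beta]$ has no saddles. Then, with $\eta=-\varepsilon_1\varepsilon_\kappa$,
\[
k_1\,i(u_{c_1},c_1)-k_2\,i(u_{c_2},c_2)\ \equiv\ \eta\, i(u_\kappa,\kappa)\pmod n .
\]
\end{lemma}

\begin{proof}
Number the $2n$ vertical boundary circles counterclockwise around the origin. If a level set $x$ has $w>0$ arcs of slope $u$, their endpoints form two blocks, $j+1,\dots,j+w$ and $j+n+1,\dots,j+n+w$. Define
\[ J(x,u)=2j+w \pmod n. \]

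If $x$ has exactly two slopes, their blocks are complementary, so both slopes give the same value of $J$. An exchange lengthens or shortens a block by one at each end, and a crosscap leaves the blocks of $v$ alone. So in a layer with saddles, $J$ is independent of both the level and the slope. In a layer without saddles, it is independent of the level for each fixed slope.

Now cross the slab of $\alpha$, with $u=u_\alpha$. If $u=\alpha$, then $J$ does not change. Otherwise, orient the components that cross $\alpha$ as in \eqref{eq:shift}, and let $Y$ be their total class. The initial points of these arcs form a block $j_0+1,\dots,j_0+n'$, which is the same for $x_\alpha^-$ and $x_\alpha^+$. Suppose that $n_-$ of them come before the arcs of slope $u$, and $n_+$ come after. The corresponding vectors have $\det(u,\cdot)=-1$ and $+1$, respectively. Therefore
\[ J\equiv 2j_0+n'+n_--n_+=2j_0+n'-\det(u,Y). \]
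By \eqref{eq:shift}, $J$ changes by $\varepsilon_\alpha k_\alpha\,i(u,\alpha)$. The three changes sum to zero modulo $n$.
\end{proof}

\section{The case of hyperbolic knots}\label{sec:hyp}

Take a sequence as in Theorem \ref{thm:family}. For each term, choose an essential spanning surface, positioned as in Section \ref{sec:levels}. We suppress the index of the sequence, use $O(\cdot)$ and $o(\cdot)$ along it, and pass to subsequences freely. The main step is the following.

\begin{prop}\label{prop:vertical}
Along a subsequence, $F$ has no saddles, and all slopes of its level sets lie in a fixed closed interval of $\RR P^1$ that contains none of $c_1,\kappa,c_2$.
\end{prop}

In \S\ref{sub:first} we prove this when the level sets are long compared with $n$. In \S\ref{sub:heavy} we turn to the other case, where Lemma \ref{lem:balance} becomes an exact equation and locates the slopes that carry most of the arcs. We remove the last saddles in \S\ref{sub:complete}.

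\subsection{First reductions}\label{sub:first}

By \eqref{eq:slopes}, we have $k_j=o(Q_j)$ for $j=1,2$, and
\begin{equation}\label{eq:ratio}
Q_2/Q_1=(\rho+o(1))\,k_2/k_1 .
\end{equation}

\begin{lemma}\label{lem:irrational}
There are no fixed integers $g_1,g_2\geq0$, not both zero, such that $k_1g_1-k_2g_2$ is bounded and $Q_2/Q_1\to g_2/g_1\in[0,\infty]$.
\end{lemma}

\begin{proof}
If $g_1=0$, then $k_2$ is bounded, and so is $Q_2/Q_1$ by \eqref{eq:ratio}. This is a contradiction, and the case $g_2=0$ is symmetric. Otherwise $k_2/k_1$ tends to the irrational number $g_2/(\rho g_1)$, so $k_1\to\infty$. But then the boundedness of $k_1g_1-k_2g_2$ gives $k_2/k_1\to g_1/g_2$.
\end{proof}

Put $\|x\|=i(x,c_1)+i(x,c_2)$. A sequence of level sets is \emph{long} if $\|x\|/(n+1)\to\infty$, and \emph{short} if this ratio is bounded.

A long system either has a single slope, or has a slope of unbounded length to which the others are adjacent. So we may assume that all its slopes converge to one point $\theta\in\RR P^1$, its \emph{limit}. By \eqref{eq:close}, if one of $x_\alpha^\pm$ is long, then so is the other, with the same limit. By Lemma \ref{lem:neutral}, a saddle next to a long system is neutral for an end $\delta$ of its layer, and the limit of the system is then $\delta$.

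\begin{lemma}\label{lem:long}
Proposition \ref{prop:vertical} holds if some layer has no saddles and has a long level set.
\end{lemma}

\begin{proof}
Let $\theta$ be the limit. If $\theta\notin\{c_1,\kappa,c_2\}$, the preceding remarks show that there are no saddles anywhere and that all slopes tend to $\theta$, as required.

Suppose that $\theta=\delta\in\{c_1,\kappa,c_2\}$, and let $[\alpha,\beta]$ be the layer that does not end at $\delta$. It is the given layer or is separated from it by one slab. So it has no saddles, and its level set is long with limit $\delta$. In particular, $Q_\alpha/(n+1)\to\infty$. By Lemma \ref{lem:lower}, every system in $[\delta,\alpha]$ is long, and no saddle there is neutral for $\alpha$. So all these saddles are neutral for $\delta$. The same holds in $[\beta,\delta]$.

Now every level set is long with limit $\delta$. Orient all components to point nearly in the direction of the vector $\delta$, and follow their total class around $S^1$. At each saddle it changes by a multiple of $\delta$. The same is true at the slab of $\delta$, where the shift is $o(\|x\|)$ and so cannot reverse the direction. At the other two slabs it changes by the shifts \eqref{eq:shift}. Taking determinants with $\delta$, we find
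\[ \varepsilon_\alpha k_\alpha\,i(\alpha,\delta)+\varepsilon_\beta k_\beta\,i(\beta,\delta)=0. \]
Hence $k_1\,i(\delta,c_1)-k_2\,i(\delta,c_2)$ is bounded.

In the layer $[c_2,c_1]$, at least one of $i(\cdot,c_1)$, $i(\cdot,c_2)$ is constant. So a single level set has intersection numbers $Q_1$ and $Q_2$ with $c_1$ and $c_2$. Thus $Q_2/Q_1\to i(\delta,c_2)/i(\delta,c_1)$, contradicting Lemma \ref{lem:irrational}.
\end{proof}

\subsection{Heavy slopes}\label{sub:heavy}

From now on we may assume that every layer without saddles has a short level set. Then $n\to\infty$. For if $n$ were bounded, $x_{c_2}^+$ would be long, so $[c_2,c_1]$ would contain a neutral saddle. This would give $Q_1\leq n$ or $Q_2\leq n$.

Given a short system $x$, call a fixed slope \emph{heavy} if the fraction of the $n$ arcs with that slope has a positive limit. A slope carrying a definite fraction of the arcs has bounded length, so we may assume that the heavy slopes carry $n-o(n)$ arcs.

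The limit of $i(x,\cdot)/n$ is a combination, with positive coefficients, of the functions $i(u,\cdot)$ for $u$ heavy. If $u$ is the only heavy slope, this holds because $i(x,u)=o(n)$. If there are several, then all slopes of $x$ are bounded, and the coefficients are the limiting fractions. So by \eqref{eq:close}, short systems $x_\alpha^-$ and $x_\alpha^+$ have the same set $H_\alpha$ of heavy slopes, and the same limiting fractions.

Call a slab \emph{active} if both neighboring layers have saddles. If $x_\alpha^\pm$ are long, then the slab of $\alpha$ is active. Their common limit is an end of both layers, so the two nearest saddles are neutral for $\alpha$. A power of the Dehn twist along $\alpha$ then makes $x_\alpha^\pm$ short. In this case we define $H_\alpha$ by twisting, taking heavy slopes, and twisting back.

In all cases, $i(\cdot,\alpha)$ is bounded on $H_\alpha$ and $k_\alpha=o(n)$. So the congruence in Lemma \ref{lem:balance} is an equality:
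\begin{equation}\label{eq:balance}
k_1\,i(u_{c_1},c_1)-k_2\,i(u_{c_2},c_2)=\eta\,i(u_\kappa,\kappa).
\end{equation}
This holds for all choices of $u_\alpha\in H_\alpha$ that agree across layers without saddles.

\begin{lemma}\label{lem:active}
If the slab of $\alpha$ is active, then $i(\cdot,\alpha)$ takes a single value $g_\alpha$ on $H_\alpha$. If $\alpha=c_j$, this value is not zero.
\end{lemma}

\begin{proof}
The slope $u_\alpha$ in \eqref{eq:balance} can be varied independently of the other two, which gives the first claim. Suppose that $\alpha=c_j$ is heavy. The systems $x_\alpha^\pm$ are next to saddles, so each consists of arcs of slope $c_j$ and $Q_j$ arcs of one other slope. By \eqref{eq:shift}, $Q_j$ divides $k_j$. But $0<k_j<Q_j$.
\end{proof}

\begin{lemma}\label{lem:two}
Some layer without saddles has at least two heavy slopes.
\end{lemma}

\begin{proof}
Suppose not. Then $i(\cdot,\alpha)$ takes a single value $g_\alpha$ on $H_\alpha$ for all three $\alpha$, and $k_1g_1-k_2g_2=\eta g_\kappa$. If $[c_2,c_1]$ has no saddles, then $g_1,g_2$ are not both zero and $Q_2/Q_1\to g_2/g_1$. This contradicts Lemma \ref{lem:irrational}.

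So $[c_2,c_1]$ has saddles. We claim that $Q_j=g_jn+o(n)$. If the system at the $c_j$ end of this layer is long, all its arcs cross $c_j$ once. If it is short, its slopes are bounded: next to a neutral saddle in this layer, the slopes differ by $c_1$ or $c_2$, and one of them is heavy. The claim follows in both cases.

Lemma \ref{lem:irrational} now forces $g_1=g_2=0$, and so $g_\kappa=0$. Then $H_{c_1}=\{c_1\}$ differs from $H_\kappa=\{\kappa\}$, so $[c_1,\kappa]$ has saddles. The slab of $c_1$ is therefore active, contrary to Lemma \ref{lem:active}.
\end{proof}

Fix a layer as in Lemma \ref{lem:two}. Let $H$ be its set of heavy slopes, with limiting fractions $y_u$. Write $r=(1,1)$, $s=(2,1)$ and $f_j=(2j+1,j)$, so that $f_0=c_1$ and $f_q=\kappa$. Call a pair of adjacent slopes in $[0,\infty]$ \emph{separating} if $\kappa$ lies strictly between them. Since $\kappa=2+1/q$, the separating pairs are
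\begin{equation}\label{eq:pairs}
\{c_2,c_1\},\qquad \{r,c_1\},\qquad \{s,f_j\}\quad(0\leq j\leq q-1).
\end{equation}

The next lemma is where the parities \eqref{eq:parity} do most of their work.

\begin{lemma}\label{lem:tie}
Suppose that the slab of $\gamma$ is active. Then $H$ has two elements, and each has intersection number $1$ with $\gamma$.
\end{lemma}

\begin{proof}
The fixed layer is the one opposite $\gamma$; call it $[\alpha,\beta]$. The systems $x_\alpha^-$ and $x_\beta^+$ have heavy slopes $H$ and are next to saddles. So $H=\{u,v\}$, these systems have no other slopes, and both saddles are exchanges between $u$ and $v$.

By \eqref{eq:parity}, the two systems have distinct nonzero classes modulo $2$. If $n$ were even, both classes would be $u+v$. So $n$ is odd, the classes are $u$ and $v$, and $u+v\equiv\gamma \pmod 2$. In particular $i(u,\gamma)$ and $i(v,\gamma)$ are odd. They are also coprime, so it is enough to show that they are equal.

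Suppose that $i(u,\gamma)<i(v,\gamma)$. By Lemma \ref{lem:monotone}, the exchange in $[\gamma,\alpha]$ is $u\to v$ and the one in $[\beta,\gamma]$ is $v\to u$. The same lemma then gives
\[ i(v,\alpha)\leq i(u,\alpha),\qquad i(v,\beta)\leq i(u,\beta). \]

If $\gamma=c_1$, we have $|u_2|+2\leq|v_2|$ and $|v_1|\leq|u_1|$. Then $1=i(u,v)\geq2|u_1|$, so $u_1=v_1=0$, which is absurd. The case $\gamma=c_2$ is symmetric.

So $\gamma=\kappa$, and $|v_j|\leq|u_j|$ for $j=1,2$. We may choose signs so that $u$, $v$ and $w=u-v$ lie in one closed quadrant. Since $i(v+w,\kappa)<i(v,\kappa)$, the pair $\{v,w\}$ is separating. Also $w\equiv(1,1)$ modulo $2$, and $i(v,\kappa)>1=i(s,\kappa)$. By \eqref{eq:pairs}, this forces $v=c_1$, $w=r$ and $u=s$.

We now compute $Q_\kappa$ from both sides of the slab. A system with $h$ arcs of slope $c_1$ and $n-h$ of slope $s$ has $i(x,\kappa)=n+h(q-1)$. This intersection number cannot increase as we move toward the slab of $\kappa$.

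In $[c_1,\kappa]$, the number $h$ is even by \eqref{eq:parity}. Moving up, each saddle lowers $h$ by $2$ until $h=0$. Hence either $Q_\kappa\leq n$, or $Q_\kappa=n+h(q-1)$ with $h$ even.

In $[\kappa,c_2]$, the number $h$ is odd. Moving down, each saddle lowers $h$ by $2$ until $h=1$. The only saddle then available is the crosscap that replaces $c_1$ by $c_1+2s=f_2$. After it, an exchange would increase $i(\cdot,\kappa)$, and a second crosscap is excluded by Lemma \ref{lem:monotone}. Hence either $Q_\kappa=n+q-3$, or $Q_\kappa=n+h(q-1)$ with $h$ odd.

Since $q>3$, the two lists have no value in common.
\end{proof}

\begin{lemma}\label{lem:equation}
Every $u\in H$ satisfies
\begin{equation}\label{eq:star}
k_1|u_2|-k_2|u_1|=\eta\,i(u,\kappa).
\end{equation}
Consequently we may take $k_1,k_2$ to be constant, and then
\begin{equation}\label{eq:mean}
\rho\,\frac{k_2}{k_1}=\frac{\sum_{u\in H}y_u|u_1|}{\sum_{u\in H}y_u|u_2|}.
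\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{eq:star}, together with $Q_j/n\to\sum y_u\,i(u,c_j)$. The equations \eqref{eq:star} for two adjacent slopes determine $k_1$ and $k_2$, and \eqref{eq:mean} then follows from \eqref{eq:ratio}.

If no slab is active, all the systems $x_\alpha^\pm$ have heavy slopes $H$ and fractions $y_u$. Both claims then follow, using \eqref{eq:balance}.

Suppose that the slab of $\gamma$ is active. By Lemmas \ref{lem:tie} and \ref{lem:lower}, $Q_\gamma\leq n$, so $g_\gamma\leq1$. For $\gamma=c_j$, Lemma \ref{lem:active} gives $g_\gamma\neq0$. For $\gamma=\kappa$, the value $g_\kappa=0$ would give $k_1|u_2|=k_2|u_1|$ for two adjacent slopes, which is impossible. So $g_\gamma=1=i(u,\gamma)$ for $u\in H$, and $Q_\gamma=n+o(n)$. Again both claims follow.
\end{proof}

\begin{lemma}\label{lem:locate}
The set $H$ lies in the interval $[1,2]$.
\end{lemma}

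\begin{proof}
By \eqref{eq:mean}, the number $R=\rho k_2/k_1$ lies strictly between the least and greatest values of $|u_1/u_2|$ on $H$.

Suppose that $H$ contains a separating pair. For $\{c_2,c_1\}$ and $\{r,c_1\}$, equation \eqref{eq:star} gives $k_1$ and $k_2$ opposite signs, which is impossible. For $\{s,f_j\}$ it gives
\[ k_2=\eta\,(2j-q),\qquad k_1=2k_2+\eta . \]
A third slope in $H$ can only be $f_{j\pm1}$. As $f_{-1}=r$, and the pair $\{r,c_1\}$ has been excluded, $H\subset[2,\infty]$. If $\eta=1$ or $k_2\geq3$, then $R\leq3\rho/5<2$, a contradiction. Otherwise $k_1=k_2=1$ and $j=(q-1)/2$. Then $H\subset[2,3]$ while $R=\rho>3$, again a contradiction.

So $H$ contains no separating pair. Represent its elements by vectors in one closed quadrant. On them, both sides of \eqref{eq:star} are given by linear functions, which must coincide. In the second quadrant this gives $k_1,k_2$ opposite signs. Hence $H\subset[0,\infty]$ and $(k_1,k_2)=(p,q)$, so $R=\rho q/p\in(1,2)$. Since $H$ lies on one side of $\kappa$, its slopes are all finite. Pairwise adjacent finite slopes lie between two consecutive integers, so $H\subset[1,2]$.
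\end{proof}

\subsection{Completing the proofs}\label{sub:complete}

\begin{proof}[Proof of Proposition \ref{prop:vertical}]
By Lemma \ref{lem:long}, we may assume that we are in the setting of \S\ref{sub:heavy}. Every layer has an end at which the heavy slopes are $H$. If that layer has saddles, then $H$ is a pair and the saddle nearest that end is an exchange between its elements.

Suppose that $H\neq\{r,s\}$. For any other adjacent pair in $[1,2]$, one vector is the sum of the other and a third vector with slope in $[1,2]$. An exchange between them changes the intersection numbers with $c_1,\kappa,c_2$ strictly, and all in the same direction. This contradicts Lemma \ref{lem:monotone}. So there are no saddles. Any further slope is adjacent to all of $H$ and hence lies in $[1,2]$, and we are done.

Now let $H=\{r,s\}$. We claim that every saddle is an exchange between $r$ and $s$, and that both slopes are present at every level.

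Suppose first that only one layer has saddles. It has an end $\delta\in\{\kappa,c_2\}$, and $i(r,\delta)\neq i(s,\delta)$. The function $i(\cdot,\delta)$ is monotone on the layer and changes by $o(n)$ in total. Before any other saddle could occur, a definite fraction of the arcs would have to be exchanged. This proves the claim in this case.

If two layers have saddles, they are $[c_2,c_1]$ and $[c_1,\kappa]$, by Lemma \ref{lem:tie}. Call a system \emph{simple} if it consists of arcs with slopes of the form $(j,1)$. Such a system is determined by the sum $L$ of these integers $j$. A saddle at a simple system that preserves $i(\cdot,c_1)$ gives another simple system, and changes $L$ by $\pm2$. The only saddle that decreases $i(\cdot,c_1)$ is an exchange $(j,1)\to c_1$ from a system with one slope. If $L>n$, this exchange also decreases $i(\cdot,c_2)$.

The layer $[c_2,c_1]$ starts with a simple system having $L>n$. By Lemma \ref{lem:monotone}, all its systems are simple and $L$ increases. So $Q_1=n$. Then $i(\cdot,c_1)$ is constant on $[c_1,\kappa]$, and the systems there are simple too. That layer ends at a value $L_0\leq2n-2$, and $i(\cdot,\kappa)$ is a strictly decreasing function of $L$ for $L\leq2n$. So $L$ cannot step down from any value at most $L_0+2$, and it must increase in this layer as well. The slab between the two layers changes $L$ by $k_1=o(n)$, and the initial and final values differ by $o(n)$. So $L$ varies by only $o(n)$, which proves the claim.

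Thus each level set has slopes $r$, $s$, and possibly one of $c_1$, $r+s$. By Lemma \ref{lem:monotone}, the saddles in $[c_2,c_1]$ and $[c_1,\kappa]$ are exchanges $r\to s$; let $N^-$ be their number. Those in $[\kappa,c_2]$ are exchanges $s\to r$; let $N^+$ be their number. Let $w^\pm$ be the number of arcs of slope $c_1$ in $x_\kappa^\pm$. If $N^\pm>0$, then $x_\kappa^\pm$ has only the slopes $r,s$. For $N^-$, this uses the fact that the slab of $c_1$ takes simple systems to simple systems.

Orient all arcs into the first quadrant, and follow the total class around $S^1$. An exchange $r\to s$ adds $2c_1$. The slabs of $c_1$ and $c_2$ add their shifts. Arcs of slope $c_1$ cross $\kappa$ in the opposite direction from the others, so the slab of $\kappa$ adds its shift and also $2(w^+-w^-)c_1$. By \eqref{eq:star}, the sum of the three shifts has zero determinant with both $r$ and $s$, so it vanishes. Therefore
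\[ w^++N^-=w^-+N^+ . \]

If exactly one of $N^\pm$ is positive, then one side of this equation is zero and the other is not. If both are positive, then $x_\kappa^\pm$ have only the slopes $r,s$. If both vanish and $w^+=w^->0$, then $x_\kappa^\pm$ have slopes $r,s,c_1$. In these last two cases, $n$, $Q_\kappa$ and $w^\pm$ determine the systems. So $x_\kappa^+$ and $x_\kappa^-$ have the same class modulo $2$, contradicting \eqref{eq:parity}.

Hence $N^\pm=w^\pm=0$. There are no saddles, and all slopes lie in $[1,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Lee proved that the twisted torus knot $T(p,p';q,-m)$ is hyperbolic whenever $p,p'$ are coprime, $1<q<p<p'$ and $|m|\geq3$; this is a special case of \cite{lee-torus,lee-satellite}. That gives (1). Part (2) follows from \eqref{eq:morton} and Proposition \ref{prop:homfly}.

Suppose that (3) fails for infinitely many terms, and choose a surface $S$ violating it for each of them. Pass to a subsequence as in Proposition \ref{prop:vertical}. Orient the components of all level sets into one cone over the given interval of slopes. They all cross each of $c_1,\kappa,c_2$ in a single direction, so these orientations agree across the slabs. Since $F$ is a product in each layer, it is orientable.

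Next we show that $S\cap V_j$ is not a M\"obius band. Let $x$ be the level set in the layer between $c_j$ and $\kappa$. There are a segment of $c_j\smallsetminus x$ and a segment of $\kappa\smallsetminus x$ that are isotopic in the complement of $x$, keeping their ends on $x$. If $x$ has two parallel components, take segments crossing the strip between them. Otherwise $x$ has at most three components, so one has unbounded length. Draw all curves straight, and take the segments through a point of $c_j\cap\kappa$ away from $\bdy T$. They are short and end on the same two strands of $x$.

The isotopy sweeps out a rectangle in the layer, with two sides on $F$, one on $\bdy V_j$ and one on $\bdy_\kappa$. If $S\cap V_j$ is a M\"obius band, then cutting $V_j$ along it gives a product between the annulus $\bdy V_j\smallsetminus S$ and the double cover of the band. The rectangle extends across this product to a boundary--compressing disk for $\widetilde S$, a contradiction. So $S$ is obtained from $F$ by attaching disks. It is orientable, and $Q_1=k_1a$, $Q_2=k_2m$.

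The three shifts \eqref{eq:shift} sum to zero, so $(k_1,k_2)=(p,q)$. Because $\varepsilon_1=-\varepsilon_2$, this also forces the slopes to be positive. The level set in $[c_2,c_1]$ therefore has class $(qm,\,pa)$, and the one in $[c_1,\kappa]$ has class $(qm\pm p,\,pa)$. Hence
\[ Q_1=pa,\qquad Q_2=qm,\qquad Q_\kappa\leq p^2a-q^2m+pq . \]

Finally, each layer contributes $n$ to $\chi(F)$. The slab of $\alpha$ adds $n+Q_\alpha$ bands, one for each arc in $P_\alpha$. So
\[ -\chi(S)\ \leq\ -\chi(F)\ =\ Q_1+Q_2+Q_\kappa\ \leq\ (p^2+p)\,a-(q^2-q)\,m+pq . \]
Thus $S$ satisfies (3) after all, and this contradiction completes the proof.
\end{proof}

\end{document}
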